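\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Cremona equivalence via primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
Mella and Polastri showed that a variety of dimension $r$ has only one
birational embedding in $\P^n$, up to Cremona transformations, when
$n\geq r+2$. We give a short proof, valid in every characteristic,
based on the primitive element theorem.
\end{abstract}

\maketitle

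\section*{Introduction}

Take a birational map between two subvarieties of $\P^n$. Is it the
restriction of a birational self-map of $\P^n$? The affine counterpart
of this question goes back to the work of Abhyankar and Moh on lines
in the plane, \cite{AM}. There the answer is positive once the ambient
dimension is large compared with the dimension of the variety and of
its tangent spaces, by results of Jelonek, Kaliman and Srinivas,
\cite{Je}, \cite{Ka}, \cite{Sr}. Jelonek also treated the birational
question over $\C$, when the codimension is roughly larger than the
dimension. The optimal range was found by Mella and Polastri,
\cite[Theorem 1]{MP}; see Definition \ref{def:cremona} for the
terminology.

\begin{Th}[Mella--Polastri]\label{th:main}
Let $k$ be an algebraically closed field and $X$ an integral
projective $k$-variety of dimension $r$. If $n\geq r+2$, then all
birational embeddings of $X$ in $\P^n$ are Cremona equivalent to one
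another.
\end{Th}

We know of three earlier proofs. The one in \cite{MP} changes the
coordinates of the embedding one at a time. For each change the
variety is lifted to $\P^{n+1}$ and placed on a monoid with two
vertices, that is, a hypersurface of degree $d$ with two points of
multiplicity $d-1$. The two projections of the monoid then give a
Cremona transformation. Ciliberto, Cueto, Mella, Ranestad and Zwiernik
corrected a step of that argument and gave a second proof over $\C$,
\cite[Remark 2.4, Theorem 2.5]{CCMRZ}. They obtain the monoids from
asymptotic dimension estimates, and control the projections by a
theorem on the centres of non-birational projection, \cite{CC}. The
third proof, due to Mella, \cite{Me}, is also over $\C$. It avoids
\cite{CC} and covers reducible varieties, which we do not consider,
but it still rests on monoids and dimension estimates.

The proof given here needs no lifting to $\P^{n+1}$, no monoids and no
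dimension estimates. We view a birational embedding as a list of $n$
generators of $k(X)$. A redundant generator can be replaced by any
function, by means of an obvious Cremona transformation. When
$n\geq r+2$, two generators are left outside a separating
transcendence basis, and the primitive element theorem makes one of
them redundant. Repeating this $r+1$ times installs a fixed set of
generators in any list. The only results we quote are the three facts
on fields used in \cite[I.4]{Ha} to show that every variety is
birational to a hypersurface.

The plan of installing one coordinate at a time comes from \cite{MP},
and its version in affine coordinates in \cite{CCMRZ} is the closest
to ours. The maps we use are classical. They are among the triangular
transformations that serve in \cite[\S\S 1.4, 2.3]{CCMRZ} to linearize
graphs, and alternating triangular maps with linear ones is the
standard method for the affine theorems cited above. Our contribution
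is the observation that, with the primitive element theorem, this
method reaches codimension two. As a by-product the equivalence has a
simple shape.

\begin{Co}\label{co:elementary}
Any birational map between integral subvarieties of $\P^n$ of
codimension at least $2$ is induced by a composition of permutations
of the homogeneous coordinates and of maps given, in the chart
$x_0=1$, by
$$(x_1,\ldots,x_n)\mapsto
\bigl(x_1,\ldots,x_{n-1},\,x_n+R(x_1,\ldots,x_{n-1})\bigr),$$
with $R$ a rational function.
\end{Co}

The argument also applies over non-closed fields, see Remark
\ref{rem:fields}.

\section{Notations and preliminaries}

Throughout, $k$, $X$ and $r$ are as in Theorem \ref{th:main}, and
$K=k(X)$.

\begin{definition}\label{def:cremona}
A \emph{birational embedding} is a rational map $\f:X\rat\P^n$ that is
birational onto the closure $\f(X)$ of its image. The image may lie in
a hyperplane. Two birational embeddings $\f$ and $\psi$ are
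\emph{Cremona equivalent} if $\psi=\Phi\circ\f$ for a birational map
$\Phi:\P^n\rat\P^n$ that is an open immersion on a neighbourhood of
the generic point of $\f(X)$.
\end{definition}

This is an equivalence relation. It implies the one of \cite{MP},
where $\Phi$ is only required to be defined at that generic point.

\begin{definition}
A tuple $a=(a_1,\ldots,a_n)\in K^n$ is \emph{generating} if
$K=k(a_1,\ldots,a_n)$. Equivalently,
$$\f_a=[1,a_1,\ldots,a_n]:X\rat\P^n$$
is a birational embedding. We write $a\sim b$ if $a$ and $b$ are
generating and $\f_a$, $\f_b$ are Cremona equivalent.
\end{definition}

Every birational embedding has a nonzero homogeneous coordinate, so it
is of the form $\f_a$ after a permutation of the coordinates of
$\P^n$. Permuting the entries of $a$ does not change its equivalence
class.

Recall that a transcendence basis $B$ of a finitely generated field
extension $K/F$ is \emph{separating} if the finite extension $K/F(B)$
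is separable. We use the following standard facts. In characteristic
zero the first two merely assert the existence of transcendence bases.
\begin{itemize}
\item[(F1)] A finitely generated extension of a perfect field has a
separating transcendence basis, \cite[Theorem I.4.8A]{Ha}.
\item[(F2)] If a finitely generated extension $K/F$ of an arbitrary
field $F$ has a separating transcendence basis, then every set of
generators of $K$ over $F$ contains one, \cite[Theorem I.4.7A]{Ha}.
\item[(F3)] A finite separable extension $K/E$ is generated by one
element, \cite[Theorem I.4.6A]{Ha}. If moreover $K=E(u,v)$ and $E$ is
infinite, then $K=E(u+cv)$ for some $c\in E$.
\end{itemize}
For the last assertion, note that $K/E$ has finitely many intermediate
fields. Hence $E(u+cv)=E(u+c'v)$ for some $c\neq c'$ in $E$, and this
field contains $v$ and $u$.

The next lemma is all the geometry we need.

\begin{lemma}\label{le:move}
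Let $a$ be a generating tuple and $j$ an index, and set
$K_j=k(a_l : l\neq j)$.
\begin{itemize}
\item[(i)] Adding an element of $K_j$ to $a_j$ gives an equivalent
generating tuple.
\item[(ii)] If $K_j=K$, replacing $a_j$ by any element of $K$ gives an
equivalent generating tuple.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is a special case of (i). In (i) the new tuple $a'$ clearly
generates $K$, and we may assume $j=n$. Write the added element as
$P(a_1,\ldots,a_{n-1})/Q(a_1,\ldots,a_{n-1})$, where
$P,Q\in k[x_1,\ldots,x_{n-1}]$ and $Q(a_1,\ldots,a_{n-1})\neq0$. Then
$$\Phi(x_1,\ldots,x_n)=(x_1,\ldots,x_{n-1},\,x_n+P/Q)$$
is an automorphism of the open set $(Q\neq0)\subset\Af^n\subset\P^n$,
whose inverse subtracts $P/Q$. This open set contains the generic
point of $\f_a(X)$, and $\Phi\circ\f_a=\f_{a'}$.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
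By (F1) and (F3) we can fix a separating transcendence basis
$t_1,\ldots,t_r$ of $K/k$ and an element $t_{r+1}$ with
$K=k(t_1,\ldots,t_{r+1})$. It suffices to show that every generating
tuple $a\in K^n$ satisfies
\begin{equation}\label{eq:normal}
a\sim(t_1,\ldots,t_{r+1},0,\ldots,0).
\end{equation}

We first show, by induction on $i=0,\ldots,r+1$, that $a$ is
equivalent to a tuple beginning with $t_1,\ldots,t_i$. For $i=0$ there
is nothing to prove. Suppose that $i\leq r$ and
$$a\sim(t_1,\ldots,t_i,b_{i+1},\ldots,b_n).$$
Let $F=k(t_1,\ldots,t_i)$. The extension $K/F$ is generated by the
$b_j$ and has the separating transcendence basis $t_{i+1},\ldots,t_r$,
which is empty if $i=r$. By (F2) we may reorder the $b_j$ so that
$b_{i+1},\ldots,b_r$ is also such a basis. Thus $K$ is finite and
separable over the field generated over $k$ by the first $r$ entries
of the tuple.

Let $E$ be the field generated over $k$ by the first $n-2$ entries,
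and let $u=b_{n-1}$, $v=b_n$ be the last two. Since $n-2\geq r$, the
field $K=E(u,v)$ is finite and separable over $E$. By (F3) there is
$c\in E$ with $K=E(u+cv)$. Keeping the first $n-2$ entries fixed, we
get
$$(\ldots,u,v)\ \sim\ (\ldots,u+cv,v)\ \sim\ (\ldots,u+cv,t_{i+1}).$$
The first equivalence is Lemma \ref{le:move}(i), as $cv\in E(v)$. The
second is Lemma \ref{le:move}(ii), as $E(u+cv)=K$. Moving the last
entry to position $i+1$ completes the induction.

Hence $a$ is equivalent to a tuple beginning with
$t_1,\ldots,t_{r+1}$. These elements generate $K$, so Lemma
\ref{le:move}(ii) lets us replace the other entries by $0$, one after
the other. This proves \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:elementary}]
Given a birational map $g:X\rat Y$ between such subvarieties, apply
the above proof to the inclusion of $X$ and to $g:X\rat Y\subset\P^n$.
Only permutations, the maps of Lemma \ref{le:move} and their inverses
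occur.
\end{proof}

\begin{remark}\label{rem:fields}
The hypothesis on $k$ served only to find a separating transcendence
basis and to know that $E$ is infinite. Now $E$ has transcendence
degree $r$ over $k$, so it is infinite whenever $r\geq1$. Therefore
the same proof gives Theorem \ref{th:main}, with all maps defined over
$k$, for any field $k$ and any integral $X$ of positive dimension such
that $k(X)/k$ has a separating transcendence basis. By (F1) the last
condition is automatic over perfect fields, in particular over finite
ones.
\end{remark}

\section{Divisorial embeddings}

When $n=r+1$ a single entry lies outside a transcendence basis, so
there is no pair $u,v$ to merge. The statement itself fails in this
case: a rational plane curve of degree at least $6$ whose
singularities are ordinary nodes is not Cremona equivalent to a line,
\cite[\S3]{MP}.

Lemma \ref{le:move} shows explicitly how one more coordinate removes
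the obstruction. Let $(a_1(t),a_2(t))$ be a birational parametrization
of a rational plane curve, and write $t=R(a_1,a_2)$ with $R$ a
rational function defined at the generic point of the curve. In $\P^3$
we have
$$(a_1,a_2,0)\sim(a_1,a_2,t)\sim(0,0,t).$$
The resulting Cremona transformation, which takes the curve to a line,
is
$$(x,y,z)\mapsto\bigl(x-a_1(w),\,y-a_2(w),\,w\bigr),
\qquad w=z+R(x,y).$$

\end{document}
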